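\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Vertex algebras generated by two Ising vectors and\\ the 6-transposition property modulo inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two Ising vectors of a vertex operator algebra of CFT type generate one of the nine algebras of Lam, Yamada and Yamauchi if and only if two explicit vectors of weight one vanish. Neither simplicity nor an invariant form is assumed, and the case $4A$ is included. If the vertex operator algebra has a positive-definite invariant form, we show that this vanishing can always be achieved by moving one Ising vector by an inner automorphism. Hence $\tau$-involutions are 6-transpositions in the outer automorphism group, whatever the weight one space is.
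\end{abstract}

\section{Introduction}

The $2A$-involutions of the Monster are the $\tau$-involutions attached to the Ising vectors of the Moonshine vertex operator algebra (VOA) \cite{FLM,M1}. A product $\tau_e\tau_f$ of two of them has order at most $6$. It lies in one of nine conjugacy classes, and the class determines the subalgebra of the Griess algebra generated by $e$ and $f$ \cite{C}. The inner products are as follows:
$$
\begin{array}{c|ccccccccc}
nX & 1A & 2A & 3A & 4A & 5A & 6A & 4B & 2B & 3C\\ \hline
2^{10}\la e,f\ra & 256 & 32 & 13 & 8 & 6 & 5 & 4 & 0 & 4
\end{array}
$$
Sakuma \cite{S} proved the bound $|\tau_e\tau_f|\le 6$, and obtained the same inner products, for every real VOA $V=\oplus_{n\ge0}V_n$ with $V_0=\R\1$ that satisfies two hypotheses: the invariant form is positive-definite, and $V_1=0$.

In weight two, positivity is known to be unnecessary. The nine algebras, now called Norton--Sakuma algebras, were characterized axiomatically in \cite{IPSS}, then without positivity in \cite{HRS}, and finally without any form in \cite{FMS}. Less is known about the whole vertex algebra generated by $e$ and $f$. Lam, Yamada and Yamauchi \cite{LYY1,LYY2} constructed nine VOAs $U_{nX}$, each generated by two Ising vectors, and it has been asked whether there are any others \cite{DZ,JZ}. Under both of Sakuma's hypotheses there are no others of type $3A$ \cite{M2,SY}, of types $3C$ and $5A$ \cite{Z,DZ}, or of types $1A$, $2A$, $2B$, $4B$ and $6A$ \cite{JZ}. These proofs use the representation theory of the unitary Virasoro series. They do not apply to type $4A$, which is left open in \cite{JZ}. For Ising vectors of $\sigma$-type, uniqueness without positivity was obtained in \cite{JLY}. For $V_1\neq0$, the fusion law of a single Ising vector on $V_2$ was determined in \cite{DO}.

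In this paper we answer the question in all nine cases, and we remove each of the two hypotheses. Consider the condition
\begin{equation}\label{cond}
e_{(2)}f=0\quad\mbox{and}\quad e_{(2)}(\tau_fe)=0 .
\end{equation}
Both vectors have weight one, so (\ref{cond}) holds automatically if $V_1=0$. Our first main result (Theorem \ref{main1}) is the following.
\begin{quote}\it
Let $V=\oplus_{n\ge0}V_n$ be any complex VOA with $V_0=\C\1$. Two Ising vectors $e,f\in V$ generate one of the nine VOAs $U_{nX}$ if and only if they satisfy {\rm(\ref{cond})}. In that case $(\tau_e\tau_f)^n=1$, and $n\le6$.
\end{quote}
If $V_1\ne0$, then $\tau_e\tau_f$ can have infinite order, even when one of the two equations in (\ref{cond}) holds. Our second main result (Theorem \ref{main2}) says that in the positive-definite case this is entirely due to the group $\Inn(V)$ generated by the automorphisms $\exp(h_{(0)})$, $h\in V_1$.
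\begin{quote}\it
Let $V=\oplus_{n\ge0}V_n$ be a real VOA with $V_0=\R\1$ and a positive-definite invariant form. For any Ising vectors $e,f\in V$ there is $g\in\Inn(V)$ such that $e$ and $gf$ generate a real form of some $U_{nX}$. In particular, $\tau_e\tau_f$ has order at most $6$ in $\Aut(V)/\Inn(V)$.
\end{quote}
We do not know whether the second result remains true without positivity.

In Section 3 we adapt the computation of \cite{S} to show that, under (\ref{cond}), $e$ and $f$ generate a Norton--Sakuma algebra in weight two. In Section 4 we consider the vertex algebra $D$ generated by the diagonal copy of this algebra in $V\oplus U_{nX}$. We filter $D$ by the number of generators in a monomial; an induction of this kind is also used in \cite{JLY}. The singular vectors of $L(1/2,h)$ force all triple brackets to vanish in the associated graded algebra, and this determines $D$ in weights at most $2$. A trace estimate shows that every nonzero ideal of $D$ meets these weights. So $D$ is simple, and it is the graph of an isomorphism. In Section 5 we show that (\ref{cond}) holds at a suitable extremum on the orbit $\Inn(V)f$.

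\section{Griess Algebra of Vertex Operator Algebras}

Until Section 5, $V=\oplus_{n\ge0}V_n$ is a VOA over $\C$ with $V_0=\C\1$. We write $\partial=L(-1)$, and we use the commutator formula and skew-symmetry freely.

\subsection{Ising vector and $\tau$-involution}

An \emph{Ising vector} is a Virasoro vector $a\in V_2$ that generates the simple VOA $L(1/2,0)$. When $a$ is fixed, we put $L_n=a_{(n+1)}$, and ``highest weight vector'' refers to these operators. We recall some facts from \cite{DMZ,M1}.

We have $V=V_a(0)\oplus V_a(\frac12)\oplus V_a(\frac1{16})$, where $V_a(h)$ is a direct sum of copies of $L(1/2,h)$. A highest weight vector $v$ of weight $h$ satisfies
\begin{equation}\label{null}
L_{-1}v=0\ \ (h=0),\qquad L_{-1}^2v=\tfrac43L_{-2}v\ \ (h=\tfrac12),\qquad L_{-1}^2v=\tfrac34L_{-2}v\ \ (h=\tfrac1{16}).
\end{equation}
Products of the spaces $V_a(h)$ obey the fusion rules
$$0\times h=h,\qquad \tfrac12\times\tfrac12=0,\qquad \tfrac12\times\tfrac1{16}=\tfrac1{16},\qquad \tfrac1{16}\times\tfrac1{16}=0+\tfrac12 .$$
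The map $\tau_a$ that is $-1$ on $V_a(\frac1{16})$ and $1$ on the other two summands is an automorphism, and $\tau_{ga}=g\tau_ag^{-1}$ for $g\in\Aut(V)$. The map $\sigma_a$ that is $1$ on $V_a(0)$ and $-1$ on $V_a(\frac12)$ is an automorphism of the subalgebra fixed by $\tau_a$.

Since $L(1/2,0)$ has no vector of level one, $V_1$ is spanned by highest weight vectors, and $L_1V_2\subset V_a(\frac12)\oplus V_a(\frac1{16})$.

\subsection{Griess algebra}

For $x,y\in V_2$ put
$$\{x,y\}=x_{(2)}y\in V_1,\qquad xy=x_{(1)}y-\tfrac12\partial\{x,y\},\qquad \la x,y\ra\1=x_{(3)}y .$$
The first operation is skew-symmetric and the other two are symmetric. This product goes back to \cite{B}; see also \cite{DO}.

\begin{lmm}\label{cyc}
Let $x,y,z\in V_2$.\\
{\rm(1)} $\{xy,z\}+\{yz,x\}+\{zx,y\}=0$.\\
{\rm(2)} If $\{x,y\}=\{y,z\}=\{z,x\}=0$, then $\la xy,z\ra=\la x,yz\ra$.
\end{lmm}

\begin{proof}
(1) The commutator formula gives $(xy)_{(2)}=[x_{(2)},y_{(1)}]-[x_{(1)},y_{(2)}]$. Since $x_{(2)}\partial h=2x_{(1)}h$ for $h\in V_1$, we have $(x_{(2)}y_{(1)}-x_{(1)}y_{(2)})z=\{x,yz\}$. Hence $\{xy,z\}=\{x,yz\}+\{y,xz\}$.

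(2) Apply $(xy)_{(3)}=[x_{(3)},y_{(1)}]-[x_{(2)},y_{(2)}]$ to $z$.
\end{proof}

Let $a$ be an Ising vector. Put $P_a=\{x\in V_2\mid \{a,x\}=0\}$ and $(a|x)=4\la a,x\ra$, and let $E_a(h)$ be the space of highest weight vectors of weight $h$ in $V_2$. If $x\in P_a$, then $x-(a|x)a$ is killed by all $L_n$ with $n>0$. Thus
$$x=(a|x)a+x^0+x^1+x^-,\qquad x^0\in E_a(0),\quad x^1\in E_a(\tfrac12),\quad x^-\in E_a(\tfrac1{16}),$$
and this is the eigenspace decomposition for multiplication by $a$. We also write $\varphi_a(x)=x^1$.

Suppose that $x,y\in P_a$ are eigenvectors with $\{x,y\}=0$. Then $\{a,xy\}=0$ by Lemma \ref{cyc}(1). So $xy=x_{(1)}y$ lies in $P_a$, and the fusion rules give
\begin{equation}\label{fus}
\begin{array}{ll}
E_a(0)E_a(h)\subset E_a(h), & E_a(\frac12)E_a(\frac12)\subset\C a+E_a(0),\\[1mm]
E_a(\frac12)E_a(\frac1{16})\subset E_a(\frac1{16}), & E_a(\frac1{16})E_a(\frac1{16})\subset\C a+E_a(0)+E_a(\frac12)
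\end{array}
\end{equation}
for such pairs.

Following \cite{S}, put $\alpha(x,y)=xy-\frac1{16}(x+y)$. For $x\in P_a$ we have
\begin{equation}\label{alpha}
\alpha(a,x)=\tfrac1{16}\big(31(a|x)-1\big)a-\tfrac1{16}x^0+\tfrac7{16}x^1 .
\end{equation}
So $\alpha(a,x)=\alpha(a,\tau_ax)$ lies in $P_a$ and is fixed by $\tau_a$. Moreover,
\begin{align}
a\,\alpha(a,x)&=\tfrac7{16}\alpha(a,x)+\big(3(a|x)-\tfrac{25}{256}\big)a+\tfrac7{512}(x+\tau_ax),\label{aalpha}\\
\varphi_a(x)&\equiv2\alpha(a,x)+\tfrac1{16}(x+\tau_ax)\pmod{\C a}.\label{phi}
\end{align}
The next lemma is Sakuma's \cite[Section 2.2]{S}, stated under the hypothesis that its proof needs.

\begin{lmm}\label{sak}
Let $x,y\in P_a$ be fixed by $\tau_a$, and let $Z$ be the span of $a$, $x$, $y$, $\alpha(a,x)$ and $\alpha(a,y)$. Assume that $\{Z,Z\}=0$, and put $A=\alpha(a,x)y+x\alpha(a,y)$. Then $ZZ\subset P_a$, and modulo $Z$,
$$\varphi_a(xy)\equiv\tfrac83\varphi_a(A),\qquad \alpha(a,x)\alpha(a,y)\equiv\tfrac7{256}xy+\tfrac3{16}A-\tfrac13\varphi_a(A).$$
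\end{lmm}

\begin{proof}
By (\ref{alpha}), $Z$ is spanned by the eigenvectors $a,x^0,x^1,y^0,y^1$, so (\ref{fus}) applies. Put $m=x^0y^1+x^1y^0$. Modulo $Z$,
$$xy\equiv x^0y^0+m+x^1y^1,\qquad A\equiv-\tfrac18x^0y^0+\tfrac38m+\tfrac78x^1y^1,$$
$$256\,\alpha(a,x)\alpha(a,y)\equiv x^0y^0-7m+49x^1y^1 .$$
The map $\varphi_a$ preserves $Z$, fixes $m$, and kills $x^0y^0$ and $x^1y^1$. Both congruences follow.
\end{proof}

\subsection{Norton--Sakuma algebras}

We recall the nine algebras from \cite{IPSS}, rescaled so that $a_ja_j=2a_j$. The algebra $nX$ has a basis consisting of the $a_j$, $j\in\Z/n\Z$, and those of the vectors $t,u,v,w$ that occur in its row below. The maps $a_j\mapsto a_{k\pm j}$ that fix $t,u,v,w$ are automorphisms. We have $tt=2t$, $uu=2u$ and $vv=2v$. We write $\Sigma=\sum_ja_j$, and $\omega$ denotes twice the identity element.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
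 & \mbox{products} & \omega\\ \hline
1A & & \Sigma\\
2B & a_0a_1=0 & \Sigma\\
2A & 4a_0a_1=a_0+a_1-t,\quad 4a_0t=a_0+t-a_1 & \frac45(\Sigma+t)\\
3C & 32a_0a_1=a_0+a_1-a_2 & \frac{32}{33}\Sigma\\
3A & 16a_0a_1=2a_0+2a_1+a_2-\frac{135}{64}u, & \frac{16}{21}\Sigma+\frac9{14}u\\
 & a_0u=\frac29(2a_0-a_1-a_2)+\frac5{16}u & \\
4A & 32a_0a_1=3a_0+3a_1+a_2+a_3-3v,\quad a_0a_2=0, & \frac45\Sigma+\frac25v\\
 & 8a_0v=5a_0-2a_1-a_2-2a_3+3v & \\
4B & 32a_0a_1=a_0+a_1-a_2-a_3+t,\quad (a_0,a_2,t)\mbox{ is }2A & \frac45\Sigma+\frac35t\\
5A & 64a_0a_1=3a_0+3a_1-a_2-a_3-a_4+7w, & \frac{32}{35}\Sigma\\
 & 64a_0a_2=3a_0+3a_2-a_1-a_3-a_4-7w, & \\
 & 16a_0w=a_1-a_2-a_3+a_4+7w,\quad ww=\frac{25}{112}\Sigma & \\
6A & 32a_0a_1=a_0+a_1-a_2-a_3-a_4-a_5+t+\frac{45}{32}u, & \frac23\Sigma+\frac12t+\frac38u\\
 & (a_0,a_2,a_4,u)\mbox{ is }3A,\quad (a_0,a_3,t)\mbox{ is }2A,\quad tu=0 &
\end{array}
$$
Each algebra has a unique invariant symmetric form with $\la a_j,a_j\ra=\frac14$, and this form is nondegenerate. Inside a VOA we shall use the following classification.

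\begin{thm}[\cite{HRS}; see also \cite{FMS}]\label{hrs}
Let a commutative $\C$-algebra with an invariant form be generated by $e$ and $f$. Assume that for $a=e,f$ we have $aa=2a$ and $\la a,a\ra=\frac14$, and that the algebra is the sum of $\C a$ and eigenspaces of $a$ with eigenvalues $0,\frac12,\frac1{16}$ satisfying {\rm(\ref{fus})}. Then it is isomorphic to one of the nine algebras above, with $e\mapsto a_0$ and $f\mapsto a_1$.
\end{thm}

For each type, the VOA $U_{nX}$ of \cite{LYY1,LYY2} has weight zero space $\C\1$ and weight one space $0$. It is generated by two Ising vectors $\hat e$ and $\hat f$, which generate the algebra $nX$ in weight two.

The table gives the following eigenvectors $x$ of $a_0$ with eigenvalue $\frac12$:
\begin{equation}\label{ev}
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
2A: & x=a_1-t;\\
3A: & x=45u-8a_0-32(a_1+a_2),\qquad xx=2520\,\omega-576a_0,\\
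 & 105\,\omega=92a_0+128(a_1+a_2)+\frac32x;\\
4A: & x=3v-a_0-a_2-2(a_1+a_3),\qquad xx=\frac{15}2\omega,\\
 & 15\,\omega=14(a_0+a_2)+16(a_1+a_3)+2x;\\
5A: & x=7w+d,\ \mbox{ where } d=a_1-a_2-a_3+a_4\mbox{ and }a_0(w-d)=0.
\end{array}
\end{equation}
The algebra $2A$ is symmetric in $a_0,a_1,t$. In type $6A$, let $\omega'$ be twice the identity of the subalgebra spanned by $a_0,a_2,a_4,u$. Then
\begin{equation}\label{6A}
18\,\omega-\tfrac{21}2\omega'=4(a_0+a_2+a_4)+12(a_1+a_3+a_5)+9t .
\end{equation}

\section{Subalgebra Generated by Two Ising Vectors}

Let $e,f\in V$ be Ising vectors. Put $a_0=e$ and $a_1=f$, and define $a_j$ for $j\in\Z$ by $a_{j+1}=\tau_ja_{j-1}$, where $\tau_j=\tau_{a_j}$. Let $T=\la\tau_0,\tau_1\ra$ and $\rho=\tau_1\tau_0$. Then
$$\tau_ja_k=a_{2j-k},\qquad \rho a_k=a_{k+2},\qquad \tau_j=\rho^j\tau_0 .$$
Condition (\ref{cond}) says that $\{a_0,a_1\}=\{a_0,a_2\}=0$.

\begin{prp}\label{crit}
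Assume that $\{a_0,a_1\}=0$. Then $s=\alpha(a_j,a_{j+1})$ and $\xi=\{a_{j-1},a_{j+1}\}$ do not depend on $j$. For all $j$ we have $\tau_js=s$, $\tau_j\xi=-\xi$, $\{a_j,s\}=0$ and
\begin{equation}\label{as}
a_js=\tfrac7{16}s+\big(3(e|f)-\tfrac{25}{256}\big)a_j+\tfrac7{512}(a_{j-1}+a_{j+1}).
\end{equation}
\end{prp}

\begin{proof}
Applying $T$, we get $\{a_j,a_{j+1}\}=0$ and $(a_j|a_{j+1})=(e|f)$ for all $j$. The assertions about $s$ follow from (\ref{alpha}) and (\ref{aalpha}). Now apply Lemma \ref{cyc}(1) to $s,a_j,a_{j+1}$. Since $\{a_ja_{j+1},s\}=0$, equation (\ref{as}) gives $\{a_{j-1},a_{j+1}\}+\{a_{j+2},a_j\}=0$. So $\xi$ does not depend on $j$. Finally, $\tau_j$ interchanges $a_{j-1}$ and $a_{j+1}$.
\end{proof}

\begin{thm}\label{wt2}
Assume {\rm(\ref{cond})}, and let $B_{e,f}$ be the subalgebra of $V_2$ generated by $e$ and $f$. Then $\{B_{e,f},B_{e,f}\}=0$, and $B_{e,f}$ is a Norton--Sakuma algebra.
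\end{thm}

\begin{proof}
We have $\xi=0$, so $S_j=\alpha(a_j,a_{j+2})=\alpha(a_j,a_{j-2})$ depends only on the parity of $j$. It is fixed by $\tau_j$ and $\tau_{j+1}$, and it lies in $P_{a_j}$. Lemma \ref{cyc}(1) for $a_j,a_{j+1},a_{j+2}$ shows that it also lies in $P_{a_{j+1}}$. Thus $s$, $S_0$ and $S_1$ lie in every $P_{a_j}$. Let $X$ be the span of these three vectors and all the $a_j$.

Fix $j$, and put $b_k=\frac12(a_{j-k}+a_{j+k})$. Apply Lemma \ref{sak} with $a=a_j$ and $x=y=b_1$, so that $Z$ is spanned by $a_j,b_1,s$. Modulo $Z$, equations (\ref{as}) and (\ref{phi}) give
$$b_1b_1\equiv\tfrac12S_{j+1},\qquad A=2b_1s\equiv\tfrac7{256}b_2,\qquad \varphi_a(b_2)\equiv2S_j+\tfrac18b_2 .$$
Hence $\varphi_{a_j}(S_{j+1})\in X$, and
$$ss\equiv\tfrac7{512}S_{j+1}-\tfrac7{384}S_j+\tfrac{49}{24576}(a_{j-2}+a_{j+2})\pmod Z .$$
Subtracting this from the same congruence for $j+1$, we obtain
\begin{equation}\label{rec}
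\tfrac{49}{24576}(a_{j+3}-a_{j-2})+\tfrac{49}{1536}(S_j-S_{j+1})\in\mathrm{span}(a_{j-1},a_j,a_{j+1},a_{j+2},s).
\end{equation}
Therefore $X$ is spanned by $a_{j-2},\dots,a_{j+2},s,S_0,S_1$ for every $j$. In particular $X\subset P_{a_j}$. We also have $a_jX\subset X$. For $a_js$ and $a_jS_j$ this is (\ref{aalpha}), and $a_jS_{j+1}\in\C a_j+\frac12\varphi_{a_j}(S_{j+1})$.

The space $X$ is spanned by the vectors $a_i$ and $a_ia_j$. For $x\in X$ we have $\{a_ia_j,x\}=-\{a_jx,a_i\}-\{xa_i,a_j\}=0$. So $\{X,X\}=0$.

By (\ref{rec}), $X$ is spanned by $s$, $S_0$ and the $a_j$. Apply Lemma \ref{sak} with $j=0$ and $x,y\in\{b_1,b_2\}$. The vectors $xy$, $A$ and $\varphi_a(A)$ lie in $X$, because $X$ is stable under multiplication by every $a_i$. Hence $ss$, $sS_0$ and $S_0S_0$ lie in $X$, and $X=B_{e,f}$. Now Lemma \ref{cyc}(2) and (\ref{fus}) show that Theorem \ref{hrs} applies.
\end{proof}

\section{Vertex Subalgebra Generated by Two Ising Vectors}

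In this section we assume (\ref{cond}). Let $nX$ be the type of $B_{e,f}$ and put $U=U_{nX}$. There is an isometric algebra embedding $\theta:B_{e,f}\to U_2$ with $\theta e=\hat e$ and $\theta f=\hat f$. Let $D=\oplus_{m\ge0}D_m$ be the vertex subalgebra of $V\oplus U$ generated by
$$B=\{(x,\theta x)\mid x\in B_{e,f}\}.$$
We identify $B$ with the algebra $nX$. For $x,y\in B$,
$$x_{(1)}y=xy\in B,\qquad x_{(2)}y=0,\qquad x_{(3)}y=\la x,y\ra\1,\qquad x_{(m)}y=0\quad(m\ge4).$$
We do not yet know that $D_0=\C\1$.

The $a_j$ are Ising vectors of $D$. So is $t$ when it occurs, since $t=\sigma_{a_0}a_1$ in the algebra $2A$. Complete reducibility, (\ref{null}), the fusion rules and the action of $T$ pass from $V$ and $U$ to $D$. In this section $E_a(h)$ denotes the corresponding eigenspace in $B$.

Let $B'\subset B$ be the subalgebra generated by two of the $a_j$, and let $\omega'$ be twice its identity. If $a$ is one of the two generators, then $\omega'-a\in E_a(0)$, so $\omega'_{(0)}a=a_{(0)}a=\partial a$. Since $\omega'_{(0)}-\partial$ is a derivation,
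\begin{equation}\label{conf}
\omega'_{(0)}x=\partial x,\qquad [\omega'_{(1)},x_{(m)}]=(1-m)x_{(m)}\qquad(x\in B').
\end{equation}
In particular, $\omega_{(1)}$ is the weight operator of $D$.

\subsection{Generators}

Let $F^k$ be the span of the vectors $x^1_{(m_1)}\cdots x^l_{(m_l)}\1$ with $x^i\in B$ and $l\le k$. Then $(F^j)_{(m)}F^k\subset F^{j+k}$. So $G=\oplus_kG^k$, with $G^k=F^k/F^{k-1}$, is a vertex algebra generated by $B\subset G^1$. We write $[x,y]=x_{(0)}y$ for the zeroth product of $G$. For $x,y\in B$, the following hold in $G$:
$$x_{(m)}y=0\quad(m\ge1),\qquad [x,y]=-[y,x],\qquad x_{(l)}y_{(m)}-y_{(m)}x_{(l)}=[x,y]_{(l+m)} .$$
By (\ref{conf}), we also have $[\omega',B']=0$ and $[\omega,B]=0$.

\begin{lmm}\label{low}
Let $x,y,z\in B$.\\
{\rm(1)} In $G$, we have $z_{(m)}[x,y]=0$ for $m\ge2$, and $\Phi(z,x,y)=z_{(1)}[x,y]$ is alternating.\\
{\rm(2)} In $D$, every vector $x_{(l)}y_{(m)}z$ of weight at most $2$ lies in $\C\1+B$.
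\end{lmm}

\begin{proof}
In $G$ we have
\begin{equation}\label{two}
[x,y]_{(k)}z=x_{(1)}y_{(k-1)}z-y_{(k-1)}x_{(1)}z=0\qquad(k\ge2).
\end{equation}
(1) For $m\ge1$ we have $z_{(m)}[x,y]=[z,x]_{(m)}y$. This vanishes for $m\ge2$. For $m=1$ it equals $y_{(1)}[z,x]$ by skew-symmetry. So $\Phi$ is invariant under cyclic permutations, and it is skew in $x$ and $y$.

(2) Here $l+m\ge2$, and we may assume that $m\le0$. Then $l\ge2$, and the class of the vector in $G^3$ is $[x,y]_{(l+m)}z=0$. So the vector lies in $F^2$. The space $F^2$ is spanned by $\1$ and the derivatives of the vectors $z$ and $y_{(m)}z$ with $y,z\in B$. Hence its part of weight at most $2$ is $\C\1+B$.
\end{proof}

The form $\Phi$ is closely related to Matsuo's antisymmetric quintic form \cite{Ma}. The next lemma contains the relations that we draw from the Ising property.

\begin{lmm}\label{key}
Let $a\in B$ be one of the $a_j$ or $t$. The following hold in $G$.\\
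{\rm(1)} $[a,z]=0$ for $z\in\C a+E_a(0)$, and $[a,[a,z]]=0$ for all $z\in B$.\\
{\rm(2)} $\Phi(a,x,y)=0$ if $x,y\in B$ and $\tau_ax=x$.\\
{\rm(3)} If $x,y\in E_a(\frac12)$, then $[[a,x],y]=0$.\\
{\rm(4)} If $x\in E_a(\frac12)$ and $y\in E_a(\frac1{16})$, then $[[a,x],y]=4[a,[x,y]]$.
\end{lmm}

\begin{proof}
Part (1) follows from (\ref{null}) and $L_{-1}a=\partial a$.

Let $N$ be the Virasoro submodule of $D$ generated by $\C\1+B$. Since $\C\1+B$ is stable under $L_m$ for $m\ge0$, we have $N_3=L_{-1}B$ and $N_4=L_{-1}^2B+L_{-2}B$. Both lie in $F^2$ by (1). Below, $\equiv$ denotes congruence modulo $N$.

Let $x\in E_a(\frac12)$ and $y\in E_a(h)$, where $h=\frac12$ or $\frac1{16}$. Put $k=0$ or $\frac1{16}$, respectively. The vectors $p=x_{(0)}y$ and $q=x_{(-1)}y$ of $D$ lie in $D_a(k)$. Any $r\in D_a(k)$ with $L_mr\equiv0$ for all $m>0$ satisfies $L_0r\equiv kr$, by complete reducibility. By Lemma \ref{low}(2), $L_mp\equiv0$ for $m\ge1$ and $L_mq\equiv0$ for $m\ge2$. Hence $L_0p\equiv kp$. So $L_0p\in F^2$, that is, $\Phi(a,x,y)=0$. By (1) and alternation, $\Phi(a,x,y)$ also vanishes if $x$ or $y$ lies in $\C a+E_a(0)$. This proves (2).

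Put $x'=L_{-1}x$. The commutator formula reads
\begin{equation}\label{comm}
[L_m,x_{(l)}]=x'_{(m+l+1)}+\tfrac{m+1}2x_{(m+l)} .
\end{equation}
It gives
$$L_0q=x'_{(0)}y+(\tfrac12+h)q,\qquad L_1q=x'_{(1)}y+p=L_0p+(\tfrac12-h)p .$$
If $h=\frac12$, then $L_1q\equiv0$. So $L_0q\equiv0$ and $x'_{(0)}y\in F^2$, which is (3).

If $h=\frac1{16}$, then $L_1q\equiv\frac12p$ and $L_1L_{-1}p\equiv\frac18p$. So $r=q-4L_{-1}p$ satisfies $L_mr\equiv0$ for all $m>0$. Hence $L_0q\equiv\frac1{16}q+4L_{-1}p$. Therefore $x'_{(0)}y-4L_{-1}p\in F^2$, which is (4).
\end{proof}

\begin{lmm}\label{Phi}
$\Phi=0$.
\end{lmm}

\begin{proof}
Let $x$ lie in the space $B^T$ of vectors fixed by $T$. The alternating form $\Phi(\cdot,x,\cdot)$ has $\omega$ and all the $a_j$ in its kernel. These vectors span a subspace of codimension at most one, so the form is zero. Thus $\Phi$ factors through $B/B^T$. This space has dimension at most $2$, except in types $5A$ and $6A$.

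In these two types $B/B^T$ has dimension $4$. The vectors fixed by $\tau_j$ form a plane $\Pi_j$ containing the nonzero image of $a_j$, and $\Pi_0\cap\Pi_1=0$. Suppose that a scalar component $\psi$ of $\Phi$ is nonzero. A nonzero alternating $3$-form in dimension $4$ has a one-dimensional kernel, and this line lies in every plane $\Pi$ with $\psi(\Pi,\Pi,\cdot)=0$. By Lemma \ref{key}(2) it lies in $\Pi_0$ and in $\Pi_1$, a contradiction.
\end{proof}

It follows that $[z,[x,y]]=-[[x,y],z]$ for $x,y,z\in B$. Since $z_{(0)}$ is a derivation, the Jacobi identity holds for these triple brackets. So Lemma \ref{key}(4) can be rewritten as
\begin{equation}\label{34}
3[[a,x],y]=4[[a,y],x]\qquad\big(x\in E_a(\tfrac12),\ y\in E_a(\tfrac1{16})\big).
\end{equation}

\begin{lmm}\label{nil}
$[[B,B],B]=0$ in $G$.
\end{lmm}

\begin{proof}
We may compute modulo $\omega$. By Lemma \ref{key}(1), a triple bracket vanishes if it contains the same Ising vector twice. We use this without further comment. It settles types $1A$, $2A$, $2B$ and $3C$, where $B$ is spanned by $a_0$, $a_1$ and $\omega$.

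\smallskip\noindent\emph{Type $3A$.} Here $B$ is spanned by the $a_j$ and $\omega$. By (\ref{ev}) and Lemma \ref{key}(3), $[[a_0,a_1+a_2],a_1+a_2]=0$. That is, $[[a_0,a_1],a_2]=[[a_2,a_0],a_1]$. By symmetry, the three terms of the Jacobi identity for $a_0,a_1,a_2$ are equal, so they vanish. The same argument applies to a subalgebra $B'$ of type $3A$, with $\omega'$ in place of $\omega$.

\smallskip\noindent\emph{Type $4A$.} Again $B$ is spanned by the $a_j$ and $\omega$. Since $[a_j,a_{j+2}]=0$, all triple brackets are combinations of the vectors
$$m_j=[[a_j,a_{j+1}],a_{j-1}]=[[a_j,a_{j-1}],a_{j+1}].$$
By (\ref{ev}) and Lemma \ref{key}(3),
$$0=[[a_0,a_1+a_3],7a_2+8(a_1+a_3)]=16m_0-7(m_1+m_3).$$
By symmetry $16m_j=7(m_{j-1}+m_{j+1})$ for all $j$. Since $16>14$, all $m_j$ vanish.

\smallskip\noindent\emph{Type $4B$.} Put
$$x=a_0-a_2,\quad y=a_1-a_3,\quad \omega'=\tfrac45(a_0+a_2+t),\quad \omega''=\tfrac45(a_1+a_3+t).$$
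Then $x,y\in E_t(\frac12)$ and $\omega=\omega'+\omega''-t$, and $B$ is spanned by $\omega,t,\omega',x,y$. The vector $\omega'$ has zero bracket with $t$ and $x$, and $\omega'-t=\omega-\omega''$ has zero bracket with $t$ and $y$. So $[B,B]$ is spanned by $[t,x]$, $[t,y]$ and $[x,y]$.

The vectors $[t,x]$ and $[t,y]$ have zero bracket with $t$, and hence with $\omega'$. They have zero bracket with $x$ and $y$ by Lemma \ref{key}(3). Thus $[[r,B],B]=0$ for $r\in\C t+\C\omega'$, and $[[x,y],r]=0$ by the Jacobi identity. Finally, $x=2a_0+r$ for such an $r$, so $[[x,y],x]=4[[a_0,y],a_0]=0$. In the same way $[[x,y],y]=0$.

\smallskip\noindent\emph{Type $5A$.} Put $p_j=a_{j-1}+a_{j+1}$. Modulo $\omega$ we have $\Sigma=0$ and $d=2p_0+a_0$. By (\ref{ev}), $[a_j,w]=2[a_j,p_j]$. So it suffices to show that all $C_{ijk}=[a_i,[a_j,a_k]]$ vanish.

The automorphism $\rho^3$ sends $a_j$ to $a_{j+1}$. After projecting to one of its eigenspaces, we may assume that $C_{i+1,j+1,k+1}=\zeta C_{ijk}$, where $\zeta^5=1$. Put $\beta=C_{012}$, $\beta'=C_{043}$ and $\gamma=C_{014}$. From $\sum_kC_{0jk}=0$ we get
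$$C_{013}=-\beta-\gamma,\qquad C_{042}=\gamma-\beta',\qquad C_{023}=\beta+\gamma-\beta' .$$
The Jacobi identities for the triples $(0,1,2)$ and $(0,1,3)$ are
$$\beta+\zeta\gamma-\zeta^2\beta'=0,\qquad C_{013}-\zeta C_{042}+\zeta^3C_{023}=0 .$$
Eliminating $\gamma$, we obtain
\begin{equation}\label{5a}
(1+\zeta-\zeta^{-1})\beta=(1-\zeta+\zeta^{-1})\beta' .
\end{equation}
Next, $[a_0,7w+d]=16[a_0,p_0]$, so Lemma \ref{key}(3) gives $[[a_0,p_0],7w+2p_0]=0$. Put $K=[[a_0,p_0],p_0]=-\zeta^{-1}\beta-\zeta\beta'$. Then
$$[[a_0,p_0],w]=[[a_0,w],p_0]+[a_0,[p_0,w]]=2K+2(\beta+\beta').$$
Hence $8K+7(\beta+\beta')=0$, that is,
\begin{equation}\label{5b}
(7-8\zeta^{-1})\beta+(7-8\zeta)\beta'=0 .
\end{equation}
The determinant of (\ref{5a}) and (\ref{5b}) is $30-8(\zeta+\zeta^2+\zeta^3+\zeta^4)$, which is $-2$ or $38$. So $\beta=\beta'=\gamma=0$, and all $C_{ijk}$ vanish.

\smallskip\noindent\emph{Type $6A$.} For $i\in\Z/3\Z$ put $p_i=a_{2i}$ and $q_i=a_{2i+3}$, and let $P=\sum p_i$ and $Q=\sum q_i$. Then $B$ is spanned by the $p_i$, the $q_i$, $t$ and $\omega$. By the case $3A$, triple brackets of the $p_i$ alone, or of the $q_i$ alone, vanish. The subalgebras of type $2A$ and (\ref{6A}) give
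\begin{equation}\label{6rel}
c_i:=[t,p_i]=-[t,q_i]=[p_i,q_i],\qquad [p_i,4P+12Q+9t]=0 .
\end{equation}
Since $p_j-q_j\in E_t(\frac12)$, Lemma \ref{key}(3) gives $[c_i,p_j]=[c_i,q_j]=:m_{ij}$. Also $m_{ii}=0$ and $[c_i,t]=0$. By the Jacobi identity,
$$[t,[p_i,p_j]]=m_{ij}-m_{ji},\qquad [t,[p_i,q_j]]=m_{ij}+m_{ji}.$$
Taking the bracket of $t$ with the last relation of (\ref{6rel}), we get $2\sum_jm_{ij}+\sum_jm_{ji}=0$.

By (\ref{ev}), $E_{p_i}(\frac12)$ contains $q_i-t$ and
$$45u+24p_i-32P=120\omega+24p_i-112P-80Q-60t .$$
As $[p_i,q_i-t]=2c_i$, Lemma \ref{key}(3) gives $\sum_jm_{ij}=0$. So all row and column sums of $(m_{ij})$ vanish, and $m_{i,i+1}=-m_{i+1,i}=\mu$ for a single vector $\mu$.

Put $N_{ijk}=[[p_i,q_j],p_k]$ and $N'_{ijk}=[[q_i,p_j],q_k]$. Every relation below remains valid if we shift all indices. It also remains valid if we interchange $p$ and $q$, which interchanges $N$ and $N'$ and changes the sign of $m_{ij}$. We have $N_{iji}=0$ and $N_{iik}=m_{ik}$. The brackets of the last relation of (\ref{6rel}) with $p_k$ and with $q_k$ are
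\begin{equation}\label{6N}
12\sum_lN_{ilk}=9m_{ik},\qquad 4\sum_l(N_{ikl}-N_{lki})-12\sum_lN'_{lik}=9m_{ik}.
\end{equation}
For $i=k$, the second equation says that $\sum_lN_{lkk}+3\sum_lN'_{lkk}=0$. Together with its counterpart, this gives $\sum_lN_{lkk}=0$.

Now apply (\ref{34}) with $a=p_0$, $x=q_0-t$ and $y=q_1-q_2$. It gives $12\mu=4(N'_{200}-N'_{100})$. Its counterpart is $N_{100}-N_{200}=3\mu$. Therefore $N_{ikk}=-\frac32m_{ik}$. The first equation of (\ref{6N}) then gives $N_{ijk}=\frac54m_{ik}$ for distinct $i,j,k$, and we have $N'=-N$. For $(i,k)=(0,1)$, the second equation of (\ref{6N}) becomes $-12\mu-3\mu=9\mu$. So $\mu=0$, and all $m_{ij}$, $N_{ijk}$ and $N'_{ijk}$ vanish. The remaining triple brackets vanish by the Jacobi identity.
\end{proof}

\begin{prp}\label{gen}
$D_0=\C\1$, $D_1=0$ and $D_2=B$. Moreover, $D$ is strongly generated by $B$ and the vectors $x_{(0)}y$ with $x,y\in B$.
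\end{prp}

\begin{proof}
By Lemmas \ref{low}(1), \ref{Phi} and \ref{nil}, we have $z_{(m)}[x,y]=0$ in $G$ for all $m\ge0$ and $x,y,z\in B$. So the modes of $[x,y]$ are central in $G$. Hence $G$ is spanned by monomials in negative modes of elements of $B$ and $[B,B]$, applied to $\1$. A monomial with $i$ factors of the first kind and $j$ of the second lies in $G^{i+2j}$ and has weight at least $2i+3j$. So for $k\ge2$ the space $G^k$ is zero in weights at most $2$. Both assertions follow.
\end{proof}

\subsection{Simplicity}

Write $o(x)=x_{(1)}$. Let $B'$ and $\omega'$ be as in (\ref{conf}). Let $M\ne0$ be a finite-dimensional subspace of $D$ such that
\begin{equation}\label{top}
o(x)M\subset M,\qquad x_{(m)}M=0\qquad(x\in B',\ m\ge2).
\end{equation}
We denote by $\tr$ the trace on $M$ divided by $\dim M$. For an Ising vector $a\in B'$, the space $M$ is the sum of spaces $M(0)$, $M(\frac12)$ and $M(\frac1{16})$ of highest weight vectors. Hence
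\begin{equation}\label{half}
0\le\tr o(a)\le\tfrac12 .
\end{equation}
The formula in the next lemma is the analogue of the relation $G_0^2=L_0-c/24$ of the Ramond algebra.

\begin{lmm}\label{ramond}
Let $x\in B'\cap E_a(\frac12)$. Then $o(x)$ maps $M(0)$ to $M(\frac12)$ and $M(\frac12)$ to $M(0)$. It preserves $M(\frac1{16})$, and on that space
$$o(x)^2=\tfrac14o(xx)-\tfrac1{16}\la x,x\ra .$$
\end{lmm}

\begin{proof}
Only the formula needs proof, since the rest follows from the fusion rules. Put $z=xx$ and $x'=L_{-1}x$. Then $z\in2\la x,x\ra a+E_a(0)$. Since $x_{(0)}x=\frac12\partial z$,
$$[x_{(2)},x_{(0)}]=z_{(1)},\qquad [x_{(2)},x_{(1)}]=\tfrac12z_{(2)} .$$
The commutator of $L_{-1}$ with the second identity is
\begin{equation}\label{ram}
[x'_{(2)},x_{(1)}]+[x_{(2)},x'_{(1)}]=-2\la x,x\ra L_0 .
\end{equation}
By (\ref{comm}), $x'_{(l+1)}=[L_0,x_{(l)}]-\frac12x_{(l)}$. So $x'_{(2)}=-\frac12o(x)$ on $M(\frac1{16})$, and $x'_{(l)}M=0$ for $l\ge3$.

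Let $m\in M(\frac1{16})$ and $r=x_{(0)}m$. By (\ref{comm}), $L_1r=\frac12o(x)m$ and $L_lr=0$ for $l\ge2$. So $r-4L_{-1}o(x)m$ is a highest weight vector in $D_a(\frac1{16})$. Hence $(L_0-\frac1{16})r=4L_{-1}o(x)m$, and $x'_{(1)}m=4L_{-1}o(x)m-\frac12r$. Therefore
$$x_{(2)}x'_{(1)}m=-4x'_{(2)}o(x)m-\tfrac12o(z)m=2o(x)^2m-\tfrac12o(z)m .$$
The first commutator in (\ref{ram}) kills $m$, so this vector equals $-\frac18\la x,x\ra m$.
\end{proof}

\begin{lmm}\label{bound}
Every eigenvalue $h$ of $o(\omega')$ on $M$ satisfies $|h|<3$. If $B'$ has type $3A$, then $|h|<\frac{12}5$.
\end{lmm}

\begin{proof}
By (\ref{conf}), the generalized eigenspace for $h$ again satisfies (\ref{top}). So we may assume that it is all of $M$, and then $h=\tr o(\omega')$. We use the notation of Section 2.3 for $B'$, writing $\omega$ for $\omega'$.

In types $1A$, $2A$, $2B$, $3C$, $4B$ and $5A$, the vector $\omega$ is a positive combination of Ising vectors whose coefficients have sum at most $\frac{32}7$. So $|h|\le\frac{16}7$ by (\ref{half}).

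In type $3A$ take $x$ as in (\ref{ev}). Then $2\la x,x\ra=(a_0|xx)=1944$. By Lemma \ref{ramond}, $o(x)^2=630\,o(\omega)-\frac{279}4$ on $M(\frac1{16})$, and only this space contributes to the trace of $o(x)$. Taking traces in (\ref{ev}), we get
$$105|h|\le174+\tfrac32\sqrt{630|h|+70}.$$
This is false for $|h|\ge\frac{12}5$.

In type $4A$ we have $2\la x,x\ra=\frac{15}2$, and $o(x)^2=\frac{15}8o(\omega)-\frac{15}{64}$ on $M(\frac1{16})$. In the same way,
$$15|h|\le30+2\sqrt{\tfrac{15}8|h|+\tfrac14},$$
which is false for $|h|\ge3$.

In type $6A$ we take traces in (\ref{6A}) and apply the bound for $3A$ to the subalgebra. This gives $18|h|\le\frac{57}2+\frac{21}2\cdot\frac{12}5<54$.
\end{proof}

\begin{thm}\label{main1}
Let $V=\oplus_{m\ge0}V_m$ be a complex VOA with $V_0=\C\1$, and let $W$ be the vertex subalgebra generated by two Ising vectors $e$ and $f$. The following are equivalent.\\
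{\rm(1)} $e_{(2)}f=0$ and $e_{(2)}(\tau_fe)=0$.\\
{\rm(2)} $W\cap V_1=0$.\\
{\rm(3)} There is an isomorphism from $W$ to one of the nine VOAs $U_{nX}$ with $e\mapsto\hat e$ and $f\mapsto\hat f$.\\
If they hold, then $W$ is simple and is strongly generated in weights $2$ and $3$, and $(\tau_e\tau_f)^n=1$ on $V$.
\end{thm}

\begin{proof}
Clearly (3) implies (2). Since $\tau_f$ preserves $W$, (2) implies (1).

Assume (1), and let $I\ne D$ be an ideal of $D$. It is graded, by (\ref{conf}). By Proposition \ref{gen}, $I_0=I_1=0$. Then $I_2$ lies in the radical of the form on $B$, so $I_2=0$. If $I\neq0$, its lowest nonzero weight space $M=I_h$ has $h\ge3$ and satisfies (\ref{top}) with $B'=B$. This contradicts Lemma \ref{bound}. So $D$ is simple.

The two projections map $D$ onto $W$ and onto $U_{nX}$. Hence both are isomorphisms, and (3) holds. Strong generation follows from Proposition \ref{gen}. Finally, $a_n=a_0$, so $\rho^n\tau_0=\tau_n=\tau_0$ and $\rho^n=1$.
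\end{proof}

\section{6-transposition Property}

In this section $V=\oplus_{m\ge0}V_m$ is a real VOA with $V_0=\R\1$ and a positive-definite invariant form, normalized by $\la\1,\1\ra=1$. The previous sections apply to its complexification. We have $L(1)V_1=0$. For $h\in V_1$ the operator $h_{(0)}$ is skew-adjoint, and for a quasi-primary $x\in V_2$ the adjoint of $x_{(m)}$ is $x_{(2-m)}$. So on quasi-primary vectors of weight two the form agrees with that of Section 2. For such vectors $x,z$ and for $h\in V_1$, skew-symmetry gives
\begin{equation}\label{grad}
\la h,\{x,z\}\ra=\la x_{(0)}h,z\ra=\la x,h_{(0)}z\ra .
\end{equation}
The group $\Inn(V)$ generated by the $\exp(h_{(0)})$, $h\in V_1$, is normal in $\Aut(V)$.

Parts (1) and (2) of the next lemma are also proved in \cite{DO}.

\begin{lmm}\label{orbit}
Let $a$ be an Ising vector.\\
{\rm(1)} $a$ is quasi-primary.\\
{\rm(2)} A vector $x\in V_2$ satisfies $ax=x$ if and only if $x=h_{(0)}a$ for some $h\in V_1$.\\
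{\rm(3)} The orbit $\Inn(V)a$ is compact.
\end{lmm}

\begin{proof}
(1) Let $h=L(1)a$, and let $\omega_V$ be the conformal vector of $V$. By skew-symmetry, $L_0\omega_V=2a-\partial h$ and $L_1\omega_V=-h$. Applying $L_1L_0=(L_0+1)L_1$ to $\omega_V$ gives $L_0h=h$. The eigenvalues of $L_0$ on $V_1$ are among $0,\frac12,\frac1{16}$, so $h=0$.

(2) Applying the derivation $h_{(0)}$ to $aa=2a$ gives $a(h_{(0)}a)=h_{(0)}a$. If $L_0h=\eta h$, then $h_{(0)}a=\eta\partial h-L_{-1}h$, and so
\begin{equation}\label{tan}
\{a,h_{(0)}a\}=2\eta(\eta-1)h .
\end{equation}
Now let $ax=x$. The vector $\{a,x\}=L_1x$ has components only for $\eta=\frac12$ and $\eta=\frac1{16}$. So after subtracting some $h_{(0)}a$ we may assume that $x\in P_a$. Since $1$ is not an eigenvalue of $a$ on $P_a$, we get $x=0$.

(3) The closure $K$ of $\Inn(V)$ in $\prod_mO(V_m)$ is a compact connected group of automorphisms. So $Ka$ is a compact connected submanifold of $V_2$ consisting of Ising vectors. A tangent vector $x$ at $b\in Ka$ satisfies $bx=x$, so it has the form $h_{(0)}b$. Thus every $\Inn(V)$-orbit in $Ka$ is open, and $Ka=\Inn(V)a$.
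\end{proof}

By (\ref{grad}), the equation $\{e,f\}=0$ says that $f$ is a critical point of $\la e,\cdot\ra$ on its orbit. The second vector in (\ref{cond}) gives a direction in which the second derivative can be computed exactly.

\begin{prp}\label{hess}
Let $e,f$ be Ising vectors with $\{e,f\}=0$. Put $\xi=\{e,\tau_fe\}$ and $\delta=\xi_{(0)}$. Then
$$\la e,\delta^2f\ra=\frac{12}5\Big(\la e,f\ra-\frac3{2^9}\Big)\la\xi,\xi\ra .$$
\end{prp}

\begin{proof}
We use the notation of Proposition \ref{crit}. Since $\tau_j\xi=-\xi$ and $\xi\in V_1$, we have $(a_j)_{(1)}\xi=\frac1{16}\xi$ for all $j$.

We first show that $\la\delta s,\delta a_0\ra=0$. Put $x=a_2-a_{-2}$. Then $\{a_0,x\}=2\xi$, while $\{a_0,\delta a_0\}=-\frac{15}{128}\xi$ by (\ref{tan}). So $x+\frac{256}{15}\delta a_0$ lies in $P_{a_0}$. It is negated by $\tau_0$, so it lies in $E_{a_0}(\frac1{16})$. Since $a_0(\delta a_0)=\delta a_0$, we obtain
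$$-16\,\delta a_0=a_0x-\tfrac1{16}x=\alpha(a_0,a_2)-\alpha(a_{-2},a_0)=(\rho-1)\alpha(a_{-2},a_0).$$
The map $\rho$ is orthogonal, and it fixes $\xi$ and $s$, hence $\delta s$. So $\delta s$ is orthogonal to $\delta a_0$.

For $x\in V_2$ put $R(x)=\la\xi,x_{(1)}\xi\ra$, and note that $x_{(1)}\xi=\xi_{(1)}x$. Let $x,z\in V_2$ be quasi-primary with $\{x,z\}=0$. Then $xz$ is quasi-primary, and the commutator formula gives
$$\xi_{(1)}x_{(1)}z=x_{(1)}z_{(1)}\xi+z_{(1)}x_{(1)}\xi+\{\delta x,z\}.$$
By (\ref{grad}),
$$R(xz)=2\la x_{(1)}\xi,z_{(1)}\xi\ra+\la\delta x,\delta z\ra .$$
Put $\nu=\la\delta a_0,\delta a_1\ra=-\la e,\delta^2f\ra$. We have $R(a_j)=\frac1{16}\la\xi,\xi\ra$. Taking $(x,z)=(a_0,a_1)$ gives $R(s)=\nu$. Taking $(x,z)=(s,a_0)$ then gives $R(a_0s)=\frac18\nu$. On the other hand, by (\ref{as}),
$$R(a_0s)=\tfrac7{16}\nu+\tfrac1{16}\big(12\la e,f\ra-\tfrac9{128}\big)\la\xi,\xi\ra .$$
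Comparing the two expressions gives the formula.
\end{proof}

\begin{thm}\label{main2}
Let $V=\oplus_{m\ge0}V_m$ be a real VOA with $V_0=\R\1$ and a positive-definite invariant form. For any Ising vectors $e,f\in V$ there is $g\in\Inn(V)$ such that $e$ and $gf$ generate a real form of one of the nine VOAs $U_{nX}$. In particular, the image of $\tau_e\tau_f$ in $\Aut(V)/\Inn(V)$ has order at most $6$.
\end{thm}

\begin{proof}
Consider the function $b\mapsto\la e,b\ra$ on the compact orbit $O=\Inn(V)f$. We find $b\in O$ such that the pair $e,b$ satisfies (\ref{cond}).

Suppose that the maximum of the function is greater than $3/2^9$, and let $b$ attain it. Then $\{e,b\}=0$ by (\ref{grad}). Put $\xi=\{e,\tau_be\}$. The second derivative at $0$ of $r\mapsto\la e,\exp(r\xi_{(0)})b\ra$ is not positive. By Proposition \ref{hess}, this forces $\xi=0$. If the minimum is less than $3/2^9$, the same argument applies at a point where the minimum is attained.

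In the remaining case the function is constant, so $\{e,b\}=0$ for all $b\in O$. Choose $b\in O$ at which $\la\tau_eb,b\ra$ is maximal. For all $h\in V_1$,
$$0=\la\tau_eb,h_{(0)}b\ra=\la h,\{\tau_eb,b\}\ra .$$
So $\{\tau_eb,b\}=0$, and this vector equals $\{e,\tau_be\}$ by Proposition \ref{crit}.

In every case Theorem \ref{main1} applies to $e$ and $b=gf$. Finally, $\tau_b=g\tau_fg^{-1}$ has the same image as $\tau_f$ in $\Aut(V)/\Inn(V)$.
\end{proof}

\subsection{An example}

We show that neither equation in (\ref{cond}) can be omitted from Theorem \ref{main1}, and that $g$ cannot be omitted from Theorem \ref{main2}. Let $\Delta$ be the root system $E_8$. The lattice VOA $V=V_{\sqrt2E_8}$ contains the Ising vector
$$e=\tfrac1{16}\omega_V+\tfrac1{32}\sum_{\beta\in\Delta}e^{\sqrt2\beta}$$
of \cite{DLMN}, and $e_{(1)}$ acts on $V_1$ as $\frac1{16}$.

Let $k(\beta)$ be the coefficient in $\beta$ of the simple root whose removal leaves $A_7$. It takes the values $1$, $2$ and $3$ on $56$, $28$ and $8$ roots, respectively. Choose $h\in V_1$ with $h_{(0)}e^{\sqrt2\beta}=k(\beta)e^{\sqrt2\beta}$. For $r\in\R$ put $g_r=\exp(irh_{(0)})$ and $f_r=g_re$. These vectors lie in the standard positive-definite real form of $V$. Since $\tau_eh=-h$,
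$$\tau_{f_r}\tau_e=g_{2r},\qquad \tau_{f_r}e=f_{2r}.$$
The sum of the roots with a given value of $k$ is fixed by the Weyl group of $A_7$, so it is proportional to $h$. It follows that $e_{(2)}f_r$ is a constant multiple of
$$(56\sin r+56\sin2r+24\sin3r)\,h=16\sin r\,(2\cos r+1)(3\cos r+2)\,h .$$
Let $\cos r=-\frac23$. Then $e^{ir}$ is not a root of unity, because $2\cos r$ is not an algebraic integer. The pair $e,f_r$ satisfies the first equation of (\ref{cond}), and the pair $e,f_{r/2}$ satisfies the second. For both pairs the product of the $\tau$-involutions has infinite order.

\begin{rmk}
In this example $2^{10}\la e,f_r\ra-8$ is the character of the adjoint representation of the Lie group $E_8$ along a one-parameter subgroup, and $\cos r=-\frac23$ is one of its critical points. The example was suggested by the study of the extrema of this character in \cite{Se,GGR}.
\end{rmk}

\end{document}
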